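\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\nm}{\mathfrak{n}}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[]{Topological constraints on Poisson structures\\ in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the open leaves of an arbitrary non-symplectic Poisson
structure on a closed four-manifold satisfy the adjunction inequality
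for surfaces of positive square, and have no closed connected summand
with $b^+>0$. No hypothesis is made on the singularities. In
particular, if the intersection form is indefinite, a nonempty
degeneracy locus cannot be contained in a ball. The proof combines an
area estimate for holomorphic curves, obtained from the modular vector
field, with a deformation theorem for closed self-dual forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper studies the global restrictions that a Poisson structure
imposes on its symplectic leaves. Bursztyn and Cabrera \cite{BC} showed
that multiplicative forms on a source-simply-connected Lie groupoid are
equivalent to \textit{IM forms} on its Lie algebroid, and that an IM
form induces a differential form on each orbit. The basic example is a
Poisson structure $\pi$ on a manifold $M$, which defines an IM 2-form
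on $T^*M$ whose induced forms are the symplectic forms of the leaves.
The infinitesimal data are smooth on all of $M$, whereas the induced
forms blow up where the rank drops. We ask what this smoothness says
about the topology of the leaves, and of $M$.

Suppose that $M$ is closed, connected and four-dimensional, and let
$Z=\{\pi\wedge\pi=0\}$ be the \textit{degeneracy locus}. If $Z$ is
empty, the work of Taubes \cite{T1,T2} places strong restrictions on
$M$. If $Z$ is not empty, the components of $M\setminus Z$ are open
symplectic manifolds, and one might expect flexibility: every open
almost complex manifold is symplectic \cite{Gr}, and every
even-dimensional manifold carries a generically nondegenerate Poisson
structure \cite{CM}. Obstructions are known when $\pi$ has a normal
form along $Z$. For log-symplectic structures and their relatives they
come from cohomology \cite{Cav,MO}, from Seiberg--Witten theory
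\cite{Kl} and from holomorphic curves \cite{Al}; see \cite{Be,GT} for
regular Poisson structures. A general Poisson structure has no such
normal form, and $Z$ need not even be stratified.

We show that the main constraints hold with no assumption on $Z$. Let
$L$ be a four-dimensional leaf, oriented by its symplectic form, and
assume that $Z\neq\emptyset$. We prove in Theorem~\ref{thm:poisson}
that
\begin{enumerate}
\item[(a)] every compact domain $K\subset L$ with $\partial K\cong S^3$
has $b^+(K)=0$;
\item[(b)] every closed, connected, oriented, embedded surface
$\Sigma\subset L$ with $\Sigma\cdot\Sigma>0$ satisfies
$$
2\,\mathrm{genus}(\Sigma)-2\;\geq\;\Sigma\cdot\Sigma+|c_1(L)\cdot\Sigma|.
$$
\end{enumerate}
Thus a Poisson structure on $T^4$, on $S^2\times S^2$ or on a K3
surface cannot degenerate just at finitely many points, or just inside
a ball. The simply connected closed four-manifolds on which this can
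happen are, up to homeomorphism, exactly $S^4$ and the connected sums
of copies of $\CP^2$ (Corollary~\ref{cor:ball}). To our knowledge,
these are the first obstructions of this kind that allow arbitrary
singularities.

For closed symplectic manifolds with $b^+>1$, the corresponding
statements follow from \cite{T1} together with \cite{KM1,MST,Wi}.
Kronheimer and Mrowka \cite{KM2} extended the theory to asymptotically
flat almost K\"ahler ends, and their work is our model. We cannot use
it directly, since we have no uniform control on the geometry of $L$ at
infinity. We use only two consequences of the smoothness of $\pi$: the
leaf has infinite volume, and it carries a proper Hamiltonian without
short periodic orbits. The latter generates the modular flow
\cite{W2}.

The argument has three steps. First, we show that such a Hamiltonian
confines holomorphic curves of bounded area. Hamiltonians without short
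orbits are familiar from the Hofer--Zehnder capacity \cite{HZ}; here
they act as barriers. Second, we use the infinite volume to stretch a
neck in $L$ through closed self-dual forms, \textit{without changing
anything outside a compact set}. This flexibility result is related to
\cite{EM,GK}, but we need a one-parameter statement with arbitrary
boundary data. We obtain it by a variant of symplectic inflation,
performed along surfaces that are not symplectic. Third, we embed a
large piece of $L$ in a closed almost complex manifold and count only
those Seiberg--Witten solutions that have little energy beyond the
barrier. As in \cite{T2,T3}, solutions concentrate along holomorphic
curves. The second step bounds the area of these curves independently
of the depth of the barrier, and the first then shows that the count
is constant.

The paper is organized as follows. Section~\ref{sec:modular} contains
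all the Poisson geometry that we need. Section~\ref{sec:curves} treats
holomorphic curves, and Section~\ref{sec:forms} the deformation of
self-dual forms. Section~\ref{sec:SW} gives estimates for the
Seiberg--Witten equations on almost Hermitian manifolds. The main
theorem and its consequences are in Section~\ref{sec:main}.

\subsection*{Notation and conventions}

All structures are smooth. A \textit{domain} is a compact connected
submanifold of codimension zero. For an oriented four-manifold, $b^+$
is the maximal dimension of a positive definite subspace of
$H_2(\,\cdot\,;\R)$. We write $\pi^\sharp(\alpha)=\pi(\alpha,\cdot)$,
and $X_f=\pi^\sharp(\dd f)$, so that $\omega(\cdot,X_f)=\dd f$ on a
leaf.

Given a metric, a 2-form splits as $w=w^++w^-$, and
$w\wedge w=(|w^+|^2-|w^-|^2)\vol$. The fundamental form of an almost
Hermitian structure has $|\omega|^2=2$. The symbol $\|\cdot\|$ denotes
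the $L^2$ norm. The \textit{negative mass} of $w$ on a set $O$ is
$$
\nm(w;O)=\int_O\max(-w\wedge w,0);
$$
it depends only on the orientation. The letter $C$ denotes constants
that may change from line to line.

\section{Open leaves of Poisson manifolds}\label{sec:modular}

Throughout this section, $(M,\pi)$ is a closed connected Poisson
four-manifold with $Z\neq\emptyset$, and $(L,\omega)$ is a component of
$M\setminus Z$. Fix a positive density $\mu$ on $M$. The Liouville
density of $L$ is $\mu/|P|$, where the Pfaffian $P$ is a smooth
function, defined locally up to sign, with zero set $Z$.

\subsection{The modular vector field}

\begin{definition}
A \textbf{slow exhaustion} of a noncompact symplectic manifold is a
proper function $f$, bounded below, such that $X_f$ has no nonconstant
periodic orbit of period at most $1$.
\end{definition}

The modular vector field $X$ of \cite{W2} is defined on all of $M$ by
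$X(h)=\mathrm{div}_\mu X_h$. It is a cocycle on $T^*M$, and hence an IM
1-form in the sense of \cite{BC}. Since Hamiltonian flows preserve
$\mu/|P|$, we have
\begin{equation}\label{eq:modular}
X=-\pi^\sharp(\dd\log|P|)\quad\mbox{on } L.
\end{equation}

\begin{lemma}\label{lem:slow}
The leaf $L$ has a slow exhaustion.
\end{lemma}

\begin{proof}
The function $-\log|P|$ is proper and bounded below on $L$. The periods
of the nonconstant closed orbits of a smooth vector field on a closed
manifold have a positive lower bound \cite{Yo}. By \eqref{eq:modular},
$-\epsilon\log|P|$ is a slow exhaustion for small $\epsilon>0$.
\end{proof}

\subsection{Volume}

\begin{lemma}\label{lem:volume}
The leaf $L$ has infinite volume.
\end{lemma}

\begin{proof}
Suppose first that $\pi$ has rank two at a point of
$\partial L=\overline L\setminus L$. By the splitting theorem
\cite{W1}, near this point
$\pi=\partial_p\wedge\partial_q+h(x,y)\,\partial_x\wedge\partial_y$.
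So $L$ contains the product of a disc with a component $\Omega$ of
$\{h\neq0\}$, and we can choose a round disc in $\Omega$ whose boundary
contains a zero of $h$. If $\dd h$ vanishes at this zero, then
$\int 1/|h|$ diverges over the round disc. Otherwise $\Omega$ contains
one side of a smooth arc of zeros, and the integral diverges there.

We may now assume that $\pi=0$ on $\partial L$. Choose a coordinate
ball in $L$ whose boundary contains a point $z\in\partial L$. If $P$
vanishes to order four at $z$, this ball has infinite volume. This
covers the case where $\pi$ has zero linear part at $z$.

Otherwise some coefficient $x$ of $\pi$ is a local coordinate, and
$\partial L\subset\{x=0\}$ near $z$. Each of the half-balls
$\{\pm x>0\}$ is then contained in $L$ or disjoint from it, and at
least one is contained in $L$. If $P$ vanishes on $\{x=0\}$, then
$|P|\leq C|x|$ and the volume is infinite. If not, the two half-balls
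are joined inside $L$ through a point of $\{x=0\}$. Then $L$ is dense
near $z$, and we may assume that $P\geq0$ there. If the quadratic part
$P_2$ of $P$ at $z$ is zero, then $P$ vanishes to order four, and we
are done.

Assume that $P_2\neq0$. The linear part $\pi_1$ of $\pi$ is then
generically nondegenerate, and \eqref{eq:modular} gives
$\pi_1^\sharp(\dd P_2)=-P_2\,X(z)$. Hence $X(z)\neq0$. Choose
coordinates centred at $z$ with $X=\partial_y$. Both $P$ and $\mu$ are
invariant under $X$, so it suffices to show that $H=\{y=0\}$ has
infinite measure for the density $\mu/(P|\dd y|)$. The vector field
$V=-X_y$ is tangent to $H$, preserves this density, and satisfies
$V(P)=-P$.

If every small 2-sphere about $z$ in $H$ contains a zero of $P$, then
$\int1/P$ diverges over each of these spheres, because $P\geq0$.
Otherwise $P>\kappa>0$ on one such sphere. Inside it, the time-one flow
of $V$ maps $\{0<P<\kappa\}$ into $\{0<P<\kappa/e\}$, preserving the
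measure. The difference of the two sets has positive measure, so both
have infinite measure.
\end{proof}

\section{Holomorphic curves}\label{sec:curves}

In this section $(L,\omega)$ is a connected symplectic four-manifold
with a slow exhaustion $f$, and $X=X_f$.

\subsection{An area estimate}

\begin{proposition}\label{prop:barrier}
There is a nonempty set $\mathcal J$ of compatible almost complex
structures, open in the Whitney topology, with the following property.
If $J\in\mathcal J$, and a proper $J$-holomorphic map from a Riemann
surface to $f^{-1}(c_1,c_2)$ meets every level in $(c_1,c_2)$, then its
area is at least $c_2-c_1-1$.
\end{proposition}

We first estimate how far a short loop must deviate from the flow. Fix
a compatible structure $J_0$, with norm $|\cdot|_0$. A \textit{band} is
the preimage under $f$ of a compact interval of regular values.

\begin{lemma}\label{lem:loops}
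Given a band $B$ and $\Lambda>0$, there is $\delta>0$ such that
$$
\int_0^\tau|\dot\gamma-X(\gamma)|_0^2\,\dd t\geq\delta
$$
whenever $\gamma:\R/\tau\Z\to B$ is a loop with $\tau\leq1$, and
$\lambda(\dot\gamma)\equiv1$ for some 1-form $\lambda$ of $C^1$ norm at
most $\Lambda$ on $B$.
\end{lemma}

\begin{proof}
Suppose that the integrals $\delta_n$ tend to zero along a sequence of
such loops, with $\tau_n\to\tau$. If $\tau>0$, a subsequence converges
to a closed orbit of period $\tau\leq1$, which is nonconstant since
$X\neq0$ on $B$. This is excluded. If $\tau=0$, the lengths
$l_n\leq C\tau_n+(\tau_n\delta_n)^{1/2}$ tend to zero. Subtracting from
$\lambda_n$ a constant form in a chart, we find
$$
\tau_n=\int_{\gamma_n}\lambda_n\leq C\,l_n^2\leq C\tau_n(\tau_n+\delta_n),
$$
which is impossible for large $n$.
\end{proof}

\begin{proof} (of Proposition~\ref{prop:barrier})
The critical values of $f$ form a closed null set. Choose a locally
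finite family of disjoint bands $B_i$ whose intervals cover $\R$ up to
a set of measure at most $1$. For a compatible $J$, with metric $g_J$,
put
$$
\lambda_J=g_J(X,\cdot)/|X|_J^2,\qquad \xi_J=\ker\dd f\cap\ker\lambda_J .
$$
Choose $\Lambda_i$ larger than the $C^1$ norm of $\lambda_{J_0}$ on
$B_i$, and let $\delta_i$ be given by Lemma~\ref{lem:loops}. Let
$\mathcal J$ consist of those $J$ such that, on each $B_i$, the $C^1$
norm of $\lambda_J$ is less than $\Lambda_i$ and
\begin{equation}\label{eq:J}
|\zeta|_J^2>\delta_i^{-1}\,|X|_J^2\,|\zeta|_0^2
\qquad\mbox{for all } 0\neq\zeta\in\xi_J .
\end{equation}
These conditions are open. To satisfy them, keep $J=J_0$ on
$\xi_{J_0}$ and set $JX=\epsilon J_0X$, where the positive function
$\epsilon$ is a small constant on each $B_i$ and equals $1$ near the
critical points. This leaves $\lambda$ and $\xi$ unchanged and
multiplies $|X|^2$ by $\epsilon$.

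Let $u$ be a map as in the statement, and let $c\in(c_1,c_2)$ be a
regular value of $f\circ u$ in the interval of $B_i$. Its preimage is a
nonempty union of circles. Since $\dd f\circ J=-|X|_J^2\lambda_J$, each
circle can be parametrized as a loop $\gamma$ with
$\dot\gamma=X+\zeta$ and $\zeta\in\xi_J$. In the coarea formula, this
loop contributes
$$
\int_0^\tau\frac{|\dot\gamma|_J^2}{|\dd f(J\dot\gamma)|}\,\dd t
=\tau+\int_0^\tau\frac{|\zeta|_J^2}{|X|_J^2}\,\dd t
$$
to the area per unit of $c$. This is at least $1$, either because
$\tau>1$, or by \eqref{eq:J} and Lemma~\ref{lem:loops}. Integration
over $c$ gives the result.
\end{proof}

\subsection{Closed curves}

We use Gromov compactness, positivity of intersections and the
adjunction formula, as in \cite{MS,We}. The usual transversality
argument, which uses only compactly supported perturbations, provides
$J\in\mathcal J$ for which all closed simple $J$-curves are regular. We
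fix such a $J$. A simple curve $S$ of genus $k$, with singularity
number $\nu\geq0$, moves in a family of dimension
\begin{equation}\label{eq:index}
2(c_1\cdot S+k-1)=2(S\cdot S+1-k-2\nu)\geq0 .
\end{equation}
So if $S\cdot S\leq0$, then $S$ is embedded, and it is a sphere of
square $-1$ or $0$, or a torus of square $0$. The next lemma follows
McDuff's argument \cite{Mc}.

\begin{lemma}\label{lem:ruled}
If $b^+(L)>0$, there is no embedded $J$-sphere of square zero.
\end{lemma}

\begin{proof}
Suppose that $S$ is such a sphere. By Proposition~\ref{prop:barrier},
the connected curves in its class that meet a given compact set lie in
a larger compact set. Gromov compactness therefore applies to them.

By \eqref{eq:index}, simple spheres have $c_1\geq1$, whereas
$c_1\cdot S=2$. A class with $c_1=1$ has odd square. So a stable sphere
in the class of $S$ is either embedded, or has exactly two nonconstant
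components $E,E'$, which are simple and distinct, with $c_1=1$. In the
second case $S\cdot E=S\cdot E'=0$ by positivity. Thus
$E\cdot E=-E\cdot E'<0$, and $E,E'$ are spheres of square $-1$ meeting
once. These pairs $(E_i,E_i')$ are mutually disjoint and locally
finite. Let $\mathcal E$ be their union.

A neighbourhood of an embedded $J$-sphere of square zero is foliated by
such spheres. Hence the points lying on embedded spheres in the class
of $S$ form an open and closed subset of the connected manifold
$L\setminus\mathcal E$. This manifold is therefore a sphere bundle over
a noncompact surface, and its intersection form is zero.

Given $h\in H_2(L;\R)$, the finite sum $h'=h+\sum_i(h\cdot E_i)E_i$
satisfies $h'\cdot h'\geq h\cdot h$ and $h'\cdot E_i=0$. Also
$h'\cdot S=0$, since some fibre misses any given compact set. So
$h'\cdot E_i'=0$, and $h'$ comes from $L\setminus\mathcal E$. It
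follows that $h\cdot h\leq0$, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{lem:gap}
Suppose that $b^+(L)>0$, and let $E_0>0$. The numbers $\max_Sf$, where
$S$ runs over the closed irreducible $J$-curves with $S\cdot S\leq0$
and area at most $E_0$, form a closed countable subset of $\R$.
\end{lemma}

\begin{proof}
By \eqref{eq:index} and Lemma~\ref{lem:ruled}, these curves are
isolated, so there are countably many. Let $S_n$ be distinct curves of
this kind whose maxima converge. They lie in a compact set and have
genus at most one. After passing to a subsequence, they have the same
class $h$ and converge to a cycle $\sum m_iS_i'$. Positivity gives
$h\cdot S_i'\geq0$, and $h\cdot h\leq0$, so $h\cdot S_i'=0$ for all
$i$. Hence $S_i'\cdot S_i'\leq0$. The limit of the maxima is the
maximum of $f$ on one of the $S_i'$.
\end{proof}

\section{Deformations of self-dual forms}\label{sec:forms}

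We now construct compactly supported deformations of closed self-dual
forms, which are allowed to have zeros. We first arrange the inequality
$w\wedge w\geq0$ up to a small error in $L^1$, and then remove the
error by Hodge theory.

\subsection{Cancelling negative mass}

\begin{lemma}\label{lem:cancel}
Let $w$ be a closed 2-form on an oriented four-manifold, and let $O$ be
a connected, relatively compact open set with $\int_Ow\wedge w>0$. For
each $\epsilon>0$ there is a path $\sigma_s$, $s\in[0,1]$, of closed
2-forms supported in a compact subset of $O$, with $\sigma_0=0$,
$$
\nm(w+\sigma_s;O)<\nm(w;O)+\epsilon\;\;\mbox{ for all } s,
\qquad \nm(w+\sigma_1;O)<\epsilon .
$$
\end{lemma}

\begin{proof}
The form $w$ is symplectic on both of the sets
$\{\pm w\wedge w>0\}$. Up to arbitrarily small mass, their
intersections with $O$ can be filled by finitely many disjoint closed
Darboux boxes. Subdividing and discarding a little more, we may assume
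that each box is a copy of $Q\times Q$ for one square $Q\subset\R^2$,
with
$$
w=\dd x_1\wedge\dd x_2+\dd z_1\wedge\dd z_2,
$$
and that there are more positive boxes than negative ones. Pair each
negative box with a positive one, and join the two by an arc, so that
the resulting sets have disjoint connected neighbourhoods in $O$. It
suffices to treat one pair, inside its neighbourhood, with an
arbitrarily small error.

Let $Q_\pm$ be the squares $\{z=0\}$ in the two boxes. Extend each of
them to a null-homologous embedded sphere near its box, meeting a
slightly enlarged box only in $\{z=0\}$. Orient the spheres so that the
normal coordinates $z$ are positive, and take their oriented connected
sum along the arc. The resulting surface $S$ is null-homologous, so
$\int_Sw=0$ and its normal bundle is trivial. We extend $z$ to normal
coordinates along $S$. Note that $w$ is positive on $Q_+$ and negative
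on $Q_-$.

Choose squares $Q\Subset Q'\Subset Q''$ very close to one another. Let
$\kappa:S\to[0,1]$ vanish near $Q'_\pm$, equal $1$ outside $Q''_\pm$,
and be given by the same function on $Q''_+$ and $Q''_-$. Then
$\int_S\kappa w=0$, so $\kappa\,w|_S=\dd\theta$ with $\theta$ supported
away from $Q'_\pm$. Let $\rho:S\to(0,1]$ equal $1$ on $Q_\pm$ and a
small constant $\rho_0$ outside $Q'_\pm$. Take a function
$0\leq b\leq1$ supported in $Q$ and equal to $1$ on most of it, and a
compactly supported function $\chi$ equal to $1$ on $Q$. Near $S$,
define
$$
\sigma'=-\dd\big(\chi(z/\rho_0)\,\theta\big),\qquad
\sigma''=-(z/\rho)^*(b\,\dd z_1\wedge\dd z_2),
$$
and extend both forms by zero. They are closed, and
$\sigma'\wedge\sigma'=\sigma''\wedge\sigma''=0$. Our path goes linearly
from $0$ to $\sigma'$, and then to $\sigma'+\sigma''$.

The form $\sigma'$ has size $O(\rho_0^{-1})$ on a set of volume
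$O(\rho_0^2)$. So the first step changes $w\wedge w$ by $O(\rho_0)$ in
$L^1$. The second step adds $2s\,\sigma''\wedge(w+\sigma')$, with
$0\leq s\leq1$. On the two boxes this is $-sb\,w\wedge w$. Elsewhere,
its $L^1$ norm is bounded by a constant times the largest integral of
$|w+\sigma'|$ over a surface $\{z/\rho=\mathrm{const}\}$ in the support
of $\sigma''$. Over $Q'_\pm\setminus Q_\pm$, the form $w+\sigma'$
restricts on such a surface to $\dd x_1\wedge\dd x_2$, because $z$
moves along a line. Outside $Q'_\pm$, it restricts to
$(1-\kappa)w|_S+O(\rho_0)$. The error is therefore
$O(\mathrm{area}(Q''\setminus Q))+O(\rho_0)$. Up to this error, the
path multiplies the mass of both boxes by $1-sb$ and changes nothing
else.
\end{proof}

For the rest of this section, $(L,\omega,g)$ is a connected almost
K\"ahler four-manifold of infinite volume, and $K\subset L$ is a domain
with connected complement. We assume that
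\begin{equation}\label{eq:hyp}
\mbox{some closed 2-form $\omega'$ vanishes near $K$ and equals
$\omega$ at infinity.}
\end{equation}

\begin{lemma}\label{lem:path}
There is a compact set $K'\subset L$ such that, for every $\delta>0$,
there is a path $w_t$, $t\in[0,1]$, of closed 2-forms equal to $\omega$
outside $K'$, with $w_0=\omega$, $w_1=0$ near $K$, and
$\nm(w_t;L)<3\delta$ for all $t$.
\end{lemma}

\begin{proof}
Put $\omega_t=(1-t)\omega+t\omega'$. We have
$\omega_t\wedge\omega_t\geq-C\,\omega\wedge\omega$, and the negative
mass lies in a compact subset of $\mathrm{int}(K_1)\setminus K$ for
some domain $K_1\supset K$. Choose a domain $K'\supset K_1$ such that
$\mathrm{int}(K')\setminus K$ is connected and the volume of
$K'\setminus K_1$ exceeds $2C$ times that of $K_1$.

Given $\delta$, fill most of $\mathrm{int}(K_1)\setminus K$ with small
disjoint closed balls $B_1,\ldots,B_n$. To each $B_j$ assign finitely
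many small balls in $K'\setminus K_1$, all disjoint, whose total volume
exceeds $C$ times that of $B_j$. Join them to $B_j$ by disjoint arcs
avoiding $K$, and thicken slightly. This gives disjoint connected open
sets $O_j\subset K'\setminus K$ such that, for all $t$,
$$
\int_{O_j}\omega_t\wedge\omega_t>0,\qquad \nm(\omega_t;O_j)<\delta,
\qquad \nm\big(\omega_t;L\setminus\textstyle\bigcup_jO_j\big)<\delta .
$$

Apply Lemma~\ref{lem:cancel} to each $\omega_t$ on $O_j$, with
$\epsilon=\delta/n$; for $t=0$ take the constant path. A path that works
for one value of $t$ works for nearby values. So for each $j$ we can
subdivide $[0,1]$ into finitely many intervals, near each of which a
single path $\sigma_s$ works. We choose the interior subdivision points
to be different for different $j$. On each interval, add $\sigma_1$ to
$\omega_t$. In a short window around a subdivision point, run the old
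path backwards and then the new path forwards. If the windows are
disjoint, at most one $O_j$ is in transition at any time, and the total
negative mass is less than $\delta+\delta+n\epsilon$.
\end{proof}

\subsection{From positivity to self-duality}

\begin{lemma}\label{lem:metric}
For a path as in Lemma~\ref{lem:path}, there is a path of metrics $g_t$
with $\|w_t^-\|_{g_t}^2<4\delta$, such that $g_t=g$ wherever $w_t$ is
self-dual for $g$.
\end{lemma}

\begin{proof}
A metric with the same volume form as $g$ is determined by its bundle
of self-dual forms, which is the graph of a map
$\Lambda_g^+\to\Lambda_g^-$ of norm less than $1$. For a 2-form $w$,
put $p=|w^+|_g$ and $q=|w^-|_g$, and use the map
\begin{equation}\label{eq:boost}
\frac{\langle w^+,\cdot\,\rangle\,w^-}{\max(p,q)^2+\epsilon}.
\end{equation}
Its norm is $u=pq/(\max(p,q)^2+\epsilon)$, and in the new metric
$|w^-|^2=(q-up)^2/(1-u^2)$. As $\epsilon\downarrow0$, this decreases to
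$\max(q^2-p^2,0)$, uniformly on compact sets by Dini's theorem. It
remains to take $\epsilon$ small and to replace the denominator in
\eqref{eq:boost} by a close smooth approximation.
\end{proof}

\begin{lemma}\label{lem:hodge}
On any oriented Riemannian four-manifold there is a linear operator $R$
from anti-self-dual $L^2$ forms to closed $L^2$ forms such that
$(R\gamma)^-=\gamma$ and $\|R\gamma\|\leq\sqrt2\,\|\gamma\|$. The form
$R\gamma$ is smooth wherever $\gamma$ is, and $R$ depends continuously
on compactly supported variations of the metric.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the $L^2$ closure of the differentials of compactly
supported 1-forms. The $L^2$ two-forms split orthogonally as
$\mathcal B\oplus\mathcal H\oplus*\mathcal B$, where
$\mathcal B\oplus\mathcal H$ is the space of closed forms. An
anti-self-dual form decomposes as $\gamma=b+h-*b$, with $h$
anti-self-dual. Put $R\gamma=2b+h$. This is the sum of the orthogonal
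projections of $\gamma$ onto two subspaces that do not depend on the
metric, which gives continuity. Smoothness follows from the elliptic
equation $\dd(R\gamma)^+=-\dd\gamma$.
\end{proof}

We recall two facts about a half-cylinder $Y\times[0,\infty)$ over a
closed three-manifold. A closed $L^2$ form on it is exact, since its
periods are the same on every slice. If the form is also self-dual,
expansion in eigenforms of $\dd*$ on $Y$ shows that it decays
exponentially with all derivatives, and has a primitive that does so.

\subsection{Stretching a neck}

Fix a metric on $Y=\partial K$. The following is the result that we
will use.

\begin{proposition}\label{prop:neck}
There is a domain $W\supset K$ and, for each $\epsilon>0$, a path
$(g_t,w_t)$, $t\in[0,\infty)$, of metrics and closed 2-forms on $L$,
with these properties.
\begin{enumerate}
\item The pair equals $(g,\omega)$ for $t=0$, and outside $W$ for all
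$t$. For $t\leq1$ it does not depend on $\epsilon$.
\item $\|w_t^-\|_{g_t}\leq\epsilon$ for all $t$.
\item For $t\geq1$, a collar of $Y$ in $K$, called the neck, is
isometric to $Y\times[0,\ell(t)]$. The $L^1$ norm of $w_t$ on the neck,
and all $C^k$ norms of $g_t$, $g_t^{-1}$ and $w_t$ on the rest of $W$,
are bounded independently of $t$ and $\epsilon$.
\item For large $t$, the form $w_t$ vanishes on $K$ outside a fixed
initial segment of the neck. The only change is then that the remaining
segment is lengthened, with $\ell(t)\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $W$ with a boundary collar $\mathcal C$ disjoint from
$K'\cup K$. Suppose that a closed form on $\mathrm{int}(W)$ equals
$\omega+\sigma$ on $\mathcal C$, where $\sigma$ is exact,
$g$-self-dual and small in $L^2$. By interior estimates, on a smaller
collar $\sigma$ has a $C^1$-small primitive, which we can choose to
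depend linearly on $\sigma$. Cutting off this primitive, we extend the
form by $\omega$ to all of $L$. It remains $C^0$-close to $\omega$ in
the cut-off region, so \eqref{eq:boost} with $\epsilon=0$ makes it
self-dual there. We call this operation \textit{closing up}. The
smallness that it requires depends only on $\mathcal C$, and not on the
constant $\delta$ of Lemma~\ref{lem:path}.

Attach a half-cylinder to $\partial W$, and let $R$ be the operator of
Lemma~\ref{lem:hodge} on the resulting manifold. All forms $R\gamma$
are exact on $\mathcal C$. Start with the path given by
Lemmas~\ref{lem:path} and \ref{lem:metric}, and denote its final form
by $w'$. Since $w'=0$ near $K$, we can go on to create a neck of any
length in $K$ without changing $w'^-$.

Next replace $K$ by $Y\times[0,\infty)$, and consider the self-dual
form $w'-R(w'^-)$. Cutting off its exponentially decaying primitive on
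$Y\times[\ell-1,\ell]$, we obtain a closed form $w'_\ell$ on $W$, for
the metric with neck length $\ell$. It vanishes on the part of $K$
beyond the neck, and its anti-self-dual part is $O(e^{-c\ell})$ in
every $C^k$ norm, for some $c>0$. We continue our path by stretching
the neck to a large length $\ell_0$, passing linearly from $w'$ to
$w'_{\ell_0}$, and then following $w'_\ell$ as $\ell$ increases. We
assign the time $t=1$ to $w'_{\ell_0}$.

Now replace each form $w$ on this path by $w-\kappa R(w^-)$. We take
$\kappa=1$ until we reach a length $\ell>\ell_0$ with
$\|(w'_\ell)^-\|\leq\epsilon$. We then decrease $\kappa$ to $0$, and
afterwards only insert further length where the form vanishes. On
$\mathcal C$, all these forms differ from $\omega$ by exact self-dual
forms of $L^2$ norm $O(\sqrt\delta)$. For a small fixed $\delta$ they
can therefore be closed up.

Properties (1), (2) and (4) hold by construction. Property (3) follows
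from the exponential decay, the bound
$\|R((w'_\ell)^-)\|\leq Ce^{-c\ell}$, and interior elliptic estimates.
\end{proof}

\section{The Seiberg--Witten equations}\label{sec:SW}

\subsection{The energy identity}

We refer to \cite{KM3,Ni} for the basic theory. Consider an oriented
Riemannian four-manifold with scalar curvature $s$ and a spin$^c$
structure, with Clifford multiplication $\mathrm{cl}$. For a spin$^c$
connection $A$, let $\Phi=\frac i2F_{A^t}$, where $A^t$ is the induced
connection on the determinant line. This real 2-form represents
$\pi c_1$; in this section and in the proof of
Theorem~\ref{thm:main}, $\pi$ denotes the number. For a positive spinor
$\psi$, define the real self-dual form $q(\psi)$ by
$\mathrm{cl}(iq(\psi))=4(\psi\psi^*)_0$, so that
$|q(\psi)|=\sqrt2|\psi|^2$. Given 2-forms $v,\eta$ and a number
$r\geq1$, we consider the equations
\begin{equation}\label{eq:SW}
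D_A\psi=0,\qquad \Phi^+=\tfrac r2\,m+\eta^+,\qquad
\mbox{where } m=v^+-q(\psi).
\end{equation}
The Weitzenb\"ock formula reads
$D_A^*D_A=\nabla_A^*\nabla_A+s/4-\mathrm{cl}(i\Phi^+)$. Put
$$
\en=|\nabla_A\psi|^2+\frac s4|\psi|^2+\frac1{2r}|\Phi|^2+\frac r4|m|^2 .
$$
For a solution on a closed manifold, pair the Weitzenb\"ock formula
with $\psi$ and use
$\langle\Phi^+,m\rangle=|\Phi^+|^2/r+r|m|^2/4-|\eta^+|^2/r$. This gives
\begin{equation}\label{eq:energy}
\int\en=\int\Phi\wedge v+\int\langle\Phi,v^-\rangle
+\frac1r\|\eta^+\|^2-\frac{\pi^2}{2r}\,c_1^2 .
\end{equation}
Since $\sqrt2|\psi|^2\leq|m|+|v|$, we also have the pointwise bound
\begin{equation}\label{eq:scalar}
\frac s4|\psi|^2+\frac r4|m|^2\geq-\frac{s^2}{32r}-|s|\,|v| .
\end{equation}

\subsection{Almost Hermitian manifolds}

Let $(U,g,J,\omega)$ be almost Hermitian; we do not assume that
$\omega$ is closed. The canonical spin$^c$ structure has a unit spinor
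$u_0$ with $q(u_0)=\omega$. There is a unique connection $A_0$ with
$D_{A_0}u_0=0$, and we denote its curvature form by $\Phi_0$. In this
subsection we take $v=\omega$ and $\eta=\Phi_0$. Then $(A_0,u_0)$
solves \eqref{eq:SW}, and we call it the \textit{canonical solution}.
The Weitzenb\"ock formula gives
\begin{equation}\label{eq:canonical}
|\nabla_{A_0}u_0|^2+s/4=\langle\Phi_0,\omega\rangle .
\end{equation}

For any solution, write $\nabla_A=\nabla_{A_0}-ia$, $F=\dd a$, and
$\psi=\alpha u_0+\beta$ with $\beta\perp u_0$. Let
$\nabla\alpha=\dd\alpha-ia\alpha$, and let $\nabla\beta$ be defined by
twisting a fixed unitary connection on $u_0^\perp$ in the same way.
Then $\nabla_A-\nabla$ is a fixed tensor. We have
\begin{equation}\label{eq:m}
|m|^2=2(1-|\alpha|^2)^2+4|\beta|^2(1+|\alpha|^2)+2|\beta|^4,\quad
\langle F,\omega\rangle=r(1-|\alpha|^2+|\beta|^2).
\end{equation}
Define
\begin{align*}
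e&=|\nabla\alpha|^2+\frac r2(1-|\alpha|^2)^2+\frac1{2r}|F|^2,\qquad
b=|\nabla\beta|^2+r(1+|\psi|^2)|\beta|^2,\\
\Theta&=\dd\big(a+\mathrm{Im}(\bar\alpha\nabla\alpha)\big)
=(1-|\alpha|^2)F+2\,\mathrm{Re}\nabla\alpha\wedge\mathrm{Im}\nabla\alpha .
\end{align*}
Note that $|\Theta|\leq e$, and that $\en\geq e/2-C$ on compact sets.
The first estimate below is a variant of that in \cite{T1}.

\begin{lemma}\label{lem:beta}
For a compactly supported function $\chi$ and large $r$,
\begin{equation}\label{eq:beta}
\int\chi^2b\leq\frac Cr\int_{\mathrm{supp}\,\chi}e .
\end{equation}
Moreover, on compact sets,
\begin{equation}\label{eq:bog}
e\,\vol=\Theta\wedge\omega-\frac1{2r}F\wedge F+O(b).
\end{equation}
\end{lemma}

\begin{proof}
Express the Weitzenb\"ock formula in terms of $\nabla$. Apart from
$-\mathrm{cl}(iF^+)$, its lower order terms have fixed coefficients,
and the term of order zero kills $u_0$ because $D_{A_0}u_0=0$. The
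component of $D_A^*D_A\psi=0$ orthogonal to $u_0$ is therefore
\begin{equation}\label{eq:betaeq}
\nabla^*\nabla\beta+r(1+|\psi|^2)\beta
=O(|\nabla\alpha|+|\nabla\beta|+|\beta|).
\end{equation}
Pairing with $\chi^2\beta$ gives
$\int\chi^2b\leq(C/r)\int\chi^2|\nabla\alpha|^2+C\int|\dd\chi|^2|\beta|^2$.
By \eqref{eq:m}, $|\beta|^2\leq|F|^2/r^2\leq2e/r$, and \eqref{eq:beta}
follows.

The Dirac equation gives $|(\nabla\alpha)^{0,1}|^2=O(b)$. So, by
\eqref{eq:m},
$$
\langle\Theta,\omega\rangle=|\nabla\alpha|^2+r(1-|\alpha|^2)^2+O(b),
\qquad \frac1r|F^+|^2=\frac r2(1-|\alpha|^2)^2+O(b).
$$
These imply \eqref{eq:bog}, since
$|F|^2\vol=2|F^+|^2\vol-F\wedge F$.
\end{proof}

We next use the quantization of vorticity, as in Ginzburg--Landau
theory \cite{JS,PPS}. Choose a smooth function $\varphi$ with
$\varphi(t)=1/t$ for $t\geq1/4$, and put
$$
\hat a=a+\varphi(|\alpha|^2)\,\mathrm{Im}(\bar\alpha\nabla\alpha),
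\qquad \Gamma=\{|\alpha|\leq1/2\}.
$$
Outside $\Gamma$ we have $\hat a=\dd\arg\alpha$, so the integral of
$\hat a$ over any loop that avoids $\Gamma$ lies in $2\pi\Z$. A direct
computation gives
\begin{equation}\label{eq:hat}
|\dd\hat a|\leq Ce,\qquad \dd\hat a-\Theta=\dd k\;\mbox{ with }\;
|k|\leq Ce/\sqrt r .
\end{equation}
The boxing inequality \cite{Gu} bounds the three-dimensional Hausdorff
content of $\{h\geq1\}$ by $C\int|\dd h|$, for compactly supported $h$
on $\R^4$. Apply it in charts to a function of $|\alpha|$ that equals
$1$ on $\Gamma$ and vanishes for $|\alpha|\geq3/4$. For a fixed smooth
map $G$ to $\R^3$ and a compact set $U'$, we obtain
\begin{equation}\label{eq:box}
\mathrm{measure}\,G(\Gamma\cap U')\leq\frac C{\sqrt r}\int e,
\end{equation}
where the integral is over a compact neighbourhood of $U'$.

A \textit{holomorphic cycle} is a closed, locally integral 2-current
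$T$ whose oriented tangent planes are complex lines. We write $|T|$ for
its area measure. Small balls centred on the support have area at least
a constant times the square of the radius \cite{PR}. Where $\omega$ is
closed, $T$ is a locally finite sum of $J$-holomorphic curves with
positive integer multiplicities \cite{RT}. We need the following form
of Taubes' convergence theorem \cite{T2}.

\begin{proposition}\label{prop:limit}
Consider solutions on $U$ with $r\to\infty$ and with $e$ locally
bounded in $L^1$. Along a subsequence there is a holomorphic cycle $T$
such that, weakly on $U$,
$$
F\to2\pi T,\qquad e\to2\pi|T|,\qquad
\en-\langle\Phi_0,\omega\rangle\to2\pi|T| .
$$
\end{proposition}

\begin{proof}
We may assume that $e$ converges to a measure $e_\infty$, and that
$\Theta$ converges to a closed current $2\pi T$, with
$2\pi|T|\leq e_\infty$. By \eqref{eq:hat}, $\dd\hat a$ has the same
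limit.

In a chart with coordinates $(x,z)\in\R^2\times\R^2$, fix $z_0$, and
let $u(x,\rho)$ be the integral of $\dd\hat a$ over the disc
$\{x\}\times\{|z-z_0|\leq\rho\}$. The differential of $u$ is the
integral of $\dd\hat a$ along the boundary circles, so the functions
$u$ are locally bounded in $BV$. By \eqref{eq:box}, they take values in
$2\pi\Z$ outside sets whose measure tends to zero. Their $L^1$ limit
therefore takes values in $2\pi\Z$. Let $z_0$ range over a countable
dense set. Then, for almost every $x$, the slice of $T$ at $x$ is a
locally finite signed measure that assigns an integer to almost every
disc with such a centre. Such a measure is a locally finite integer
combination of point masses. The same holds for all coordinate
projections. A normal current with this property is integer
rectifiable, by the rectifiable slices theorem \cite{Wh}.

Since $\alpha$ and $\nabla\alpha$ are locally bounded in $L^2$, the
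forms $F=\Theta-\dd\,\mathrm{Im}(\bar\alpha\nabla\alpha)$ are bounded as
distributions. So the closed forms $F/\sqrt r$ tend weakly to zero in
$L^2_{\mathrm{loc}}$, and $F\wedge F/r\to0$ as distributions by the
div-curl lemma. Lemma~\ref{lem:beta} now gives
$$
2\pi|T|\leq e_\infty=2\pi\,T\wedge\omega .
$$
By Wirtinger's inequality, equality holds and $T$ is a holomorphic
cycle.

The support of $T$ has measure zero. Hence $|\nabla\alpha|\to0$ in
$L^1_{\mathrm{loc}}$, and so weakly in $L^2_{\mathrm{loc}}$. Also
$|\alpha|\to1$ in $L^2_{\mathrm{loc}}$ and $b\to0$ in
$L^1_{\mathrm{loc}}$. It follows that $F-\Theta\to0$, and that
$\en-e\to|\nabla_{A_0}u_0|^2+s/4$ in $L^1_{\mathrm{loc}}$. We conclude
by \eqref{eq:canonical}.
\end{proof}

\begin{proposition}\label{prop:unique}
Suppose that $U$ is closed. There is $\delta_0>0$ such that, for large
$r$, every solution with $E=\int e\leq\delta_0$ is gauge equivalent to
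the canonical one. For large $r$, the canonical solution is a regular
point of the moduli space.
\end{proposition}

\begin{proof}
Write $\omega$ as a finite sum of terms $G_1\,\dd G_2\wedge\dd G_3$.
For one such term, let $G=(G_1,G_2,G_3)$ and
$u(y)=\int_{G^{-1}(y)}\hat a$. The coarea formula gives
$$
\Big|\int\dd\hat a\wedge G_1\,\dd G_2\wedge\dd G_3\Big|
\leq\int_{\R^3}|u| .
$$
Up to sign, $\dd u$ is the push-forward of the current $\dd\hat a$, so
its total variation is at most $CE$. By the Sobolev inequality,
$\|u\|_{L^{3/2}}\leq CE$. Where $u\neq0$, either $|u|\geq2\pi$ or
$y\in G(\Gamma)$. So, for $E\leq1$, \eqref{eq:box} shows that
$\{u\neq0\}$ has measure at most $CE$. H\"older's inequality gives
$\int|u|\leq CE^{4/3}$. Now integrate \eqref{eq:bog}, using
\eqref{eq:beta}, \eqref{eq:hat} and $\int F\wedge F=0$. We get
$$
E\leq CE^{4/3}+CE/\sqrt r .
$$
For small $\delta_0$ and large $r$, this forces $E=0$, which proves the
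first claim.

The moduli space has expected dimension zero. So it remains to show
that every solution $(\dot a,\dot\alpha,\dot\beta)$ of the linearized
equations is an infinitesimal gauge transformation. We may assume that
$\dot\alpha$ is real. Put $\xi=\dd\dot\alpha-i\dot a$. Linearizing
\eqref{eq:betaeq} and the Dirac equation gives
$\|\xi^{0,1}\|^2+r\|\dot\beta\|^2\leq C\|\xi\|^2/r$. Also
$\langle\dd\dot a,\omega\rangle=-2r\dot\alpha$. Hence
$$
\|\xi\|^2=2\|\xi^{0,1}\|^2-2\int\dd\dot\alpha\wedge\dot a\wedge\omega
\leq\frac Cr\|\xi\|^2-4r\|\dot\alpha\|^2+C\|\dot\alpha\|\,\|\xi\| .
$$
For large $r$, this implies that $\dot a$, $\dot\alpha$ and $\dot\beta$
vanish.
\end{proof}

Finally, we recall the connected sum theorem \cite{Wi}, in the form in
which it is proved (see \cite[Sec.~4.6]{Ni}). Let a closed spin$^c$
four-manifold, with moduli space of expected dimension zero, be split
by a round neck $S^3\times[0,\ell]$ into two pieces with $b^+>0$. Fix
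the metric and the perturbation on the pieces, and let the perturbation
vanish on the neck. After an arbitrarily small change of the
perturbation, supported in a given open subset of each piece, the
moduli space is empty for all large $\ell$. Ind
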